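\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Om}{\Omega}\newcommand{\om}{\omega}\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dbE}{\mathbb{E}}\newcommand{\dbF}{\mathbb{F}}\newcommand{\dbH}{\mathbb{H}}
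\newcommand{\dbL}{\mathbb{L}}\newcommand{\dbP}{\mathbb{P}}\newcommand{\dbQ}{\mathbb{Q}}
\newcommand{\dbR}{\mathbb{R}}\newcommand{\dbS}{\mathbb{S}}\newcommand{\dbT}{\mathbb{T}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\hs}{\widehat\sigma}\newcommand{\ha}{\widehat a}
\newcommand{\sint}{\mathbin{\scriptstyle\bullet}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of wellposedness for second order\\
backward SDEs with random terminal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Ren, Touzi and Yang established the wellposedness of second order backward SDEs
with a random terminal time and a Lipschitz, monotone generator. We give a short
proof which needs no reflected equation, no nonlinear downcrossing inequality, no
measurable Picard iteration and no equation on a shifted space. It rests on two
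observations. The solution of a backward SDE is a countable sup-inf of linear
conditional expectations. The square root of the gap between the value function and
this solution is, after discounting, an ordinary supermartingale. The proof also shows
that the dynamic integrability assumption of the original theorem can be dropped.
\end{abstract}

\section{Introduction}

A backward SDE, in the sense of Pardoux \& Peng \cite{PP90}, represents a random
variable $\xi$ as the final value of a semimartingale $Y$ whose drift is a prescribed
function of $Y$ and of its integrand $Z$ against a martingale $X$. Peng \cite{Pen91}
and Darling \& Pardoux \cite{DP97} allowed the final time to be a stopping time $\tau$,
which corresponds to semilinear elliptic equations. Fully nonlinear equations
correspond to the second order backward SDEs (2BSDEs) of Soner, Touzi \& Zhang
\cite{STZ12,STZ13}. There, a single pair $(Y,Z)$ must satisfy
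\[
 Y_{t\wedge\tau}=\xi+\int_{t\wedge\tau}^\tau
 \big(F_s(Y_s,Z_s,\hs_s)ds-Z_s\cdot dX_s-dU^\dbP_s\big),\quad\dbP\mbox{-a.s.},
\]
for every $\dbP$ in a non-dominated family of laws, where $\hs$ is the volatility of
$X$ and the supermartingales $U^\dbP$ are minimal. Possama\"i, Tan \& Zhou
\cite{PTZ18} solved this problem on a finite horizon for measurable data. Lin, Ren,
Touzi \& Yang \cite{LRTY20} solved it on a random horizon, and their theorem is the
subject of this note.

The proofs in \cite{PTZ18,LRTY20} follow a common scheme. So does the recent extension
to processes with jumps by Possama\"i, Rodrigues \& Saplaouras \cite{PRS25,PRS26}. The
candidate for $Y$ is the supremum $V$, over all laws, of the solutions $\cY^\dbP$ of
standard backward SDEs. One then proceeds in three stages.
\begin{enumerate}[(a)]
\item Backward SDEs are solved on all shifted spaces, and measurability in $\dbP$ is
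followed through each Picard iterate with the tools of Neufeld \& Nutz \cite{NN14}.
This gives a nonlinear dynamic programming principle for $V$.
\item Right limits of $V$ are obtained from a nonlinear downcrossing inequality, in the
line of \cite{CP00,BPT16}. This stage is delicate: \cite{PRS26} points out and repairs
a gap in the argument used in \cite{PTZ18}.
\item The regularized process is decomposed by using it as the obstacle of a reflected
backward SDE, an approach which goes back to Peng \cite{Pen99}. For this purpose,
\cite{LRTY20} first builds a theory of reflected equations on a random horizon.
\end{enumerate}

We replace (a) by an explicit formula: for truncated data, $\cY^\dbP_{t-}$ is a sup-inf
of conditional expectations of countably many Borel functions which do not depend on
$\dbP$ (Proposition \ref{prop:meas}). We replace (b) and (c) by the fact that
\[
 e^{-ct}\sqrt{V_t-\cY^\dbP_{t-}},\qquad c:=\tfrac12(L+L^2),
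\]
is a $\dbP$-supermartingale, where $L$ is the Lipschitz constant of $F$. This follows
from the Cauchy--Schwarz inequality (Proposition \ref{prop:sqrt}). The classical
theorems of Doob and Meyer then make the right limit of $V$ a semimartingale, and a
Riemann sum gives the sign of its drift. No result on reflected, random horizon or
second order equations is assumed. The argument is written for continuous $X$ and does
not cover the jump setting of \cite{PRS25,PRS26}.

Several ingredients come from earlier work. The candidate $V$, and the link between
minimality and representation in Section \ref{sect:uniq}, are due to
\cite{STZ12,STZ13}. Measurable selection is used as in Nutz \& van Handel \cite{NvH13}
and \cite{PTZ18}, and $Z$ is aggregated as in Nutz \cite{Nut15}. The norms and the idea
of Lemma \ref{lem:aux}\,(i) are from \cite{LRTY20}. Meyer's inequality was applied to
supersolutions in \cite{BPTZ18}. The sup-inf formula is a variant of the game
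representation of Tang \cite{Tan06}, with test processes as in the transposition
solutions of L\"u \& Zhang \cite{LZ13}. The square root plays a role similar to that of
the exponential transform of Barrieu \& El Karoui \cite{BE13} for quadratic
semimartingales. We know of no earlier use of the sup-inf formula or of the square root
in the construction of 2BSDEs.

Sections \ref{sect:pre} and \ref{sect:main} give the setting and the theorem. Section
\ref{sect:bsde} treats a single law. Uniqueness is proved in Section \ref{sect:uniq},
and existence in Section \ref{sect:exist}.

\section{Preliminaries}\label{sect:pre}

\subsection{Canonical space}

Let $\Om$ be the space of continuous paths $\om:\dbR_+\to\dbR^d$ with $\om_0=0$, with
Borel $\sigma$-field $\cF$, canonical process $X$, raw filtration $\dbF=(\cF_t)$ and
right-continuous filtration $\dbF^+$. Let $\cM_1$ be the Polish space of probability
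measures on $\Om$. We write $\dbF^\dbP$, $\dbF^{+,\dbP}$ for the augmentations under
$\dbP$, and $\dbF^\cP$, $\dbF^{+,\cP}$ for their intersections over $\dbP\in\cP$. Under
$\dbP$ we work in $\dbF^{+,\dbP}$, and $\dbE_t$ is the conditional expectation given
$\cF_t^{+,\dbP}$. As $X$ is continuous, $\cF^{+,\dbP}_{t-}=\cF^\dbP_t$. Hence
$M_{t-}=\dbE[M_t|\cF_t]$ for every martingale $M$ and $t>0$. We denote by $\dbP^t_\om$
the regular conditional law of $\dbP$ given $\cF_t$, and by $\dbT$ the set of positive
rationals.

By Karandikar \cite{Kar95}, there is a measurable map $I$ on pairs of c\`adl\`ag paths
such that, on any filtered probability space, $I(G,S)$ is a version of $\int G_-dS$
whenever $G$ is c\`adl\`ag adapted and $S$ is a semimartingale. In particular
$\langle X\rangle$ is defined pathwise. Let $\ha$ be its $\dbF$-progressive density,
$\hs$ the symmetric square root of $\ha$, and $\ha^{-1}$ the generalized inverse. Let
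$\cP_{loc}$ be the set of laws under which $X$ is a local martingale and
$\langle X\rangle=\int_0^\cdot\ha_sds$.

The generator $F:\dbR_+\times\Om\times\dbR\times\dbR^d\times\dbS^d\to\dbR\cup\{\infty\}$
is jointly measurable for the progressive $\sigma$-field in $(t,\om)$ and the Borel
$\sigma$-field in the other variables. Set $f_t(y,z):=F_t(y,z,\hs_t)$,
$f^0_t:=f_t(0,0)$, and
\begin{gather*}
 \cP_0:=\{\dbP\in\cP_{loc}:\ f^0<\infty,\ dt\otimes\dbP\mbox{-a.e.}\},\\
 \cP_\dbP(\gamma):=\{\dbP'\in\cP_0:\ \dbP'=\dbP\mbox{ on }\cF_\gamma\},\qquad
 \cP^+_\dbP(\gamma):=\bigcup_{h>0}\cP_\dbP(\gamma+h),
\end{gather*}
for bounded $\dbF$-stopping times $\gamma$.

Let $T_j:=\inf\{t:|X_t|\ge j\}$. Let $\Om^*$ be the Borel set of paths for which
$\langle X\rangle_t=\int_0^t\ha_sds$ for all $t\in\dbT$ and $f^0_t<\infty$ for a.e.\
$t$. Then $\dbP\in\cP_0$ if and only if $\dbP[\Om^*]=1$ and all the stopped processes
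$X^{T_j}$ are $\dbP$-martingales. For $t\in\dbT$, let $\cR_t$ be the set of
$(\om,R)\in\Om\times\cM_1$ such that
\[
 R[\Om^*]=1,\qquad R[X_{\cdot\wedge t}=\om_{\cdot\wedge t}]=1,\qquad
 \mbox{each $X^{T_j}$ is an $R$-martingale on }[t,\infty).
\]

\begin{lemma}\label{lem:P0}
\begin{enumerate}[\rm(i)]
\item $\cP_0$ is convex. It is also saturated: it contains every local martingale law
equivalent to one of its elements.
\item If $\dbP_1,\dbP_2\in\cP_\dbP(\gamma)$ and $A\in\cF_\gamma$, then
$\dbP_1[\,\cdot\cap A]+\dbP_2[\,\cdot\cap A^c]\in\cP_\dbP(\gamma)$.
\item $\cR_t$ is Borel, and $(\om,\dbP^t_\om)\in\cR_t$, $\dbP$-a.s., for all
$\dbP\in\cP_0$.
\item Let $\dbP\in\cP_0$, let $\gamma$ take finitely many values in $\dbT$, and let
$\nu$ be an $\cF_\gamma$-measurable kernel with $(\om,\nu_\om)\in\cR_{\gamma(\om)}$,
$\dbP$-a.s. Then $\dbP':=\int\nu_\om\dbP(d\om)$ belongs to $\cP_\dbP(\gamma)$, and
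$\nu$ is its conditional law given $\cF_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The martingale property of $X^{T_j}$ amounts to countably many linear equations on the
measure. This gives the convexity of $\cP_0$ and the measurability of $\cR_t$.
Saturation holds because equivalent measures give full mass to $\Om^*$ together.
The other claims follow from \cite[Theorem 1.2.10]{SV79}: a bounded continuous adapted
process $M$ is a martingale if and only if $M^\gamma$ is a martingale and $M-M^\gamma$
is a martingale under almost every conditional law given $\cF_\gamma$. Indeed, in (ii)
and (iv) the new measure equals $\dbP$ on $\cF_\gamma$. Its conditional laws are those
of $\dbP_1$ on $A$ and of $\dbP_2$ on $A^c$ in (ii), and they are given by $\nu$ in
(iv).
\end{proof}

We always use $\dbF^+$-adapted versions of c\`adl\`ag processes. An
$\dbF^{+,\cP_0}$-adapted process, or the stochastic integral of an
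$\dbF^{\cP_0}$-progressive process, has one such version valid under any two given laws
of $\cP_0$: take a version under their average. Thus, if the two laws agree on
$\cF_{\gamma+h}$, statements about these processes on $[0,\gamma]$ pass from one law to
the other.

\subsection{Spaces and norms}

Fix $L\ge0$ and an $\dbF$-stopping time $\tau$. For $\dbP\in\cP_0$ and a progressive
$\theta$ with $|\hs\theta|\le L$, let $D^\theta$ be the stochastic exponential of
$\theta\sint X:=\int\theta\cdot dX$. Let $\dbQ^\theta$ be the law with density
$D^\theta_t$ on each $\cF_t$, and $\cQ_L(\dbP)$ the set of these
laws.\footnote{In \cite{LRTY20} the densities are stochastic exponentials of
$\lambda\sint W$ with $|\lambda|\le L$, where $dX=\hs dW$ and $W$ is completed on the
kernel of $\hs$ by an independent Brownian motion. The $X$-marginals of these measures
are our $\dbQ^\theta$, with $\theta=\hs^{-1}\lambda$, so the norms are the same.}
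For $\cF^+_\tau$-measurable $\zeta$, a scalar process $Y$ and $\eta\in\dbR$, set
\[
 \|\zeta\|_{p,\dbP}:=\sup_{\dbQ\in\cQ_L(\dbP)}\|\zeta\|_{\dbL^p(\dbQ)},\qquad
 \|\zeta\|_{p,\cP_0}:=\sup_{\dbP\in\cP_0}\|\zeta\|_{p,\dbP},\qquad
 Y^*_\eta:=\sup_{t\le\tau}e^{\eta t}|Y_t|.
\]
The space $\cD^p_{\eta,\tau}$ consists of the c\`adl\`ag $\dbF^{+,\cP_0}$-adapted
processes $Y$, and $\cH^p_{\eta,\tau}$ of the $\dbR^d$-valued
$\dbF^{\cP_0}$-progressive processes $Z$, for which the respective norms
\[
 \|Y\|_{\cD^p_{\eta,\tau}}:=\|Y^*_\eta\|_{p,\cP_0},\qquad
 \|Z\|_{\cH^p_{\eta,\tau}}:=
 \Big\|\Big(\int_0^\tau|e^{\eta t}\hs_tZ_t|^2dt\Big)^{1/2}\Big\|_{p,\cP_0}
\]
are finite. Processes at distance zero are identified. Accordingly we take $Y$ constant
and $Z$ zero after $\tau$.

\section{Main result}\label{sect:main}

\begin{assumption}\label{ass:F}
There is $\mu\in\dbR$ such that, for each $\dbP\in\cP_0$ and outside a
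$dt\otimes\dbP$-null set, we have for all $y,y',z,z'$:
\begin{gather*}
 |f_t(y,z)-f_t(y',z')|\le L\big(|y-y'|+|\hs_t(z-z')|\big),\\
 (y-y')\big(f_t(y,z)-f_t(y',z)\big)\le-\mu|y-y'|^2.
\end{gather*}
\end{assumption}

\begin{assumption}\label{ass:int}
The variable $\xi$ is $\cF_\tau$-measurable, and
\[
 \pi(t):=\sup_{\dbP\in\cP_0}\sup_{\dbQ\in\cQ_L(\dbP)}\dbQ[\tau>t]\longrightarrow0
 \quad\mbox{as }t\to\infty.
\]
Moreover, for some $\rho>-\mu$ and $q>1$,
\[
 \Theta:=\|e^{\rho\tau}\xi\|_{q,\cP_0}+\|H_\tau\|_{q,\cP_0}<\infty,\quad\mbox{where}\quad
 H_t:=\Big(\int_0^t|e^{\rho s}f^0_s|^2ds\Big)^{1/2}.
\]
\end{assumption}

\begin{definition}\label{def:sol}
A pair $(Y,Z)\in\cD^p_{\eta,\tau}\times\cH^p_{\eta,\tau}$ is a \emph{supersolution} of
the 2BSDE if, under each $\dbP\in\cP_0$, we have $Y_\tau=\xi$ a.s.\ and
\[
 U^\dbP_t:=Y_{t\wedge\tau}-Y_0+\int_0^{t\wedge\tau}\big(f_s(Y_s,Z_s)ds-Z_s\cdot dX_s\big)
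\]
is a c\`adl\`ag local supermartingale with $[U^\dbP,X]=0$. It is a \emph{solution} if,
in addition, for all $\dbP\in\cP_0$ and $0\le s\le t$,
\begin{equation}\label{eq:min}
 U^\dbP_{s}=\esssup^{\dbP}_{\dbP'\in\cP^+_\dbP(s\wedge\tau)}
 \dbE^{\dbP'}\big[U^{\dbP'}_{t}\,\big|\,\cF^{+}_{s\wedge\tau}\big],\quad\dbP\mbox{-a.s.}
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass:F} and \ref{ass:int} hold. There is a pair $(Y,Z)$ which, for
all $p\in(1,q)$ and $\eta\in[-\mu,\rho)$, is the unique solution of the 2BSDE in
$\cD^p_{\eta,\tau}\times\cH^p_{\eta,\tau}$. It satisfies
\begin{equation}\label{eq:est}
 \|Y\|_{\cD^p_{\eta,\tau}}+\|Z\|_{\cH^p_{\eta,\tau}}\le C\,\Theta,
\end{equation}
where $C$ depends only on $p,q,\eta,\rho,L$. Moreover, $U^\dbP$ is $\dbP$-a.s.\
non-increasing for all $\dbP\in\cP_0$.
\end{theorem}

\begin{remark}
This contains the wellposedness theorem of \cite[Section 3.3]{LRTY20}. For existence,
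that theorem also requires the integrability of the shifted data at every $(t,\om)$,
which we do not use. For the last assertion it assumes that $\cP_0$ is saturated, which
always holds by Lemma \ref{lem:P0}\,(i).
\end{remark}

Both assumptions are in force from now on. Constants $C$ may change from line to line,
but never depend on the measure. We set $\Lambda:=e^{\rho\tau}|\xi|+H_\tau$, so that
$\|\Lambda\|_{q,\cP_0}\le\Theta$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Lambda}
 e^{\eta\tau}|\xi|+\int_0^\tau e^{\eta s}|f^0_s|ds\le C\Lambda
 \quad\mbox{for each }\eta<\rho.
\end{equation}
Since only $\cF_\tau^+$ matters, we let all coefficients $\theta$ vanish after $\tau$.
Then $\dbE^\dbP[D^\theta_\tau]\ge\dbQ^\theta[\tau\le t]\to1$, so that $\dbQ^\theta$ is
equivalent to $\dbP$. The set $\cQ_L(\dbP)$ is stable under switching from one
coefficient to another at a stopping time.

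\section{Random horizon backward SDE}\label{sect:bsde}

In this section $\dbP\in\cP_0$ is fixed.

\subsection{Auxiliary inequalities}

\begin{lemma}\label{lem:aux}
Let $1<p<p'$. The following hold on any filtered probability space.
\begin{enumerate}[\rm(i)]
\item If $(\zeta_r)_{r\in\dbT}$ is adapted and $\|\zeta_\gamma\|_{\dbL^{p'}}\le a$ for
all stopping times $\gamma$ with finitely many values in $\dbT$, then
$\|\sup_r|\zeta_r|\|_{\dbL^p}\le C_{p,p'}\,a$.
\item {\rm(Meyer)} If $S=S_0+M-B$ is the Doob--Meyer decomposition of a local
supermartingale on $[0,T]$, then
$\|[M]_T^{1/2}+B_T\|_{\dbL^p}\le C_p\|\sup_{t\le T}|S_t|\|_{\dbL^p}$.
\item If $G,\zeta\ge0$, then
$\dbE[G\zeta]^2\le\|G^2\|_{\dbL^{p/(p-1)}}\|\zeta\|_{\dbL^p}\,\dbE[\zeta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J\subset\dbT$ be finite. Stopping at the first $r\in J$ with $|\zeta_r|>x$, or
at $\max J$ if there is none, shows that $\max_J|\zeta_r|>x$ has probability at most
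$1\wedge(a/x)^{p'}$. Integrate against $px^{p-1}dx$ and let $J$ increase to $\dbT$.

(ii) The Garsia--Neveu lemma \cite[VI.99]{DM82} states that
$\|B_T\|_{\dbL^p}\le p\|\zeta\|_{\dbL^p}$ if $B$ is predictable, non-decreasing, null
at $0$, and $\dbE_\gamma[B_T-B_\gamma]\le\dbE_\gamma[\zeta]$ for all stopping times
$\gamma\le T$. After localization it applies with $\zeta=2\sup|S|$. The BDG inequality
then bounds $[M]$.

(iii) By Cauchy--Schwarz, $\dbE[G\zeta]^2\le\dbE[G^2\zeta]\,\dbE[\zeta]$. Now apply
H\"older's inequality.
\end{proof}

\subsection{Linearization and a priori estimate}

Let $Y$ be a special semimartingale, constant after $\tau$. By the Kunita--Watanabe
decomposition it can be written in a unique way as
\begin{equation}\label{eq:dec}
 Y_t=Y_0-\int_0^{t\wedge\tau}f_s(Y_s,Z_s)ds+(Z\sint X)_t+N_t-K_t,
\end{equation}
where $N$ is a local martingale with $[N,X]=0$, $K$ is predictable of finite variation,
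and $N_0=K_0=0$. We call $K$ the \emph{defect} of $Y$. We say that $Y$ is an
\emph{$f$-martingale} if $K=0$, and an \emph{$f$-supermartingale} if $K$ is
non-decreasing.

Given two progressive pairs $(y,z)$ and $(y',z')$, we may write on $[0,\tau]$
\begin{equation}\label{eq:lin}
 f(y,z)-f(y',z')=\alpha(y-y')+\theta\cdot\ha(z-z'),\qquad
 |\alpha|\le L,\quad\alpha\le-\mu,\quad|\hs\theta|\le L.
\end{equation}
Indeed, take
\[
 \alpha:=\frac{f(y,z)-f(y',z)}{y-y'},\qquad
 \theta:=\frac{f(y',z)-f(y',z')}{|\hs(z-z')|^2}\,(z-z'),
\]
with $\alpha:=-L$, respectively $\theta:=0$, where the denominator vanishes. (Assumption
\ref{ass:F} forces $\mu\le L$.) Set $(\alpha,\theta):=0$ after $\tau$, and
$\Gamma_{s,t}:=e^{\int_s^t\alpha_rdr}D^\theta_t/D^\theta_s$. For $s\le t\le T$ and
$m\ge1$, the standard bounds on stochastic exponentials read
\begin{equation}\label{eq:Gamma}
\begin{gathered}
 \dbE_s\Big[\sup_{s\le r\le t}\Gamma_{s,r}^{\pm m}\Big]\le C_{m,T},\qquad
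 \Big\|\sup_{s\le r\le t}|\Gamma_{s,r}-1|\Big\|_{\dbL^m}\le C_{m,T}\sqrt{t-s},\\
 \dbE_s\big[\Gamma_{s,t}^{-1}\big]\le e^{2c(t-s)},\qquad c:=\tfrac12(L+L^2).
\end{gathered}
\end{equation}
Since $\alpha\le-\mu$ on $[0,\tau]$, we also have
\begin{equation}\label{eq:disc}
 e^{\eta(s\wedge\tau)}\Gamma_{s,t}\le e^{\eta(t\wedge\tau)}D^\theta_t/D^\theta_s
 \quad\mbox{for all }\eta\ge-\mu.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $Y,Y'$ be of the form \eqref{eq:dec} on $[0,t]$, and put $\delta:=Y-Y'$. Suppose
that $\sup_{[0,t]}|\delta|$ and the total variation of $K-K'$ on $[0,t]$ belong to
$\dbL^p(\dbP)$ for some $p>1$. Then, with $\Gamma$ associated with $(Y,Z)$ and
$(Y',Z')$,
\[
 \delta_s=\dbE_s\Big[\Gamma_{s,t}\delta_t+\int_s^t\Gamma_{s,r}\,d(K-K')_r\Big],
 \qquad s\le t.
\]
\end{lemma}

\begin{proof}
By It\^o's formula and \eqref{eq:lin},
$\Gamma_{0,\cdot}\delta+\int\Gamma_{0,r}d(K-K')_r$ is a local martingale. Its supremum
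on $[0,t]$ is integrable by \eqref{eq:Gamma}, so it is a martingale.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $Y$ satisfy \eqref{eq:dec} with $K$ non-decreasing, and with $f(Y,Z)$ replaced by a
process $g$ such that $|g|\le\varphi+L|Y|+L|\hs Z|$, where $\varphi\ge0$ is progressive.
Then, for $1<p<p'$ and $\eta<\eta'$,
\[
 \Big\|\Big(\int_0^\tau e^{2\eta s}\big(|\hs_sZ_s|^2ds+d[N]_s\big)\Big)^{1/2}
 +\int_0^\tau e^{\eta s}dK_s\Big\|_{p,\dbP}
 \le C\Big\|Y^*_{\eta'}+\int_0^\tau e^{\eta's}\varphi_sds\Big\|_{p',\dbP}.
\]
\end{proposition}

\begin{proof}
Let $\Xi$ be the variable in the last norm. Write $g=g'+\theta\cdot\ha Z$ with
$|g'|\le\varphi+L|Y|$ and $|\hs\theta|\le L$. Fix $\dbQ\in\cQ_L(\dbP)$ and an integer
$j\ge0$. Let $\dbQ'\in\cQ_L(\dbP)$ have the coefficient of $\dbQ$ up to time $j$, and
the coefficient $\theta$ afterwards. By Girsanov's theorem,
\[
 S_t:=Y_t-Y_j+\int_{j\wedge\tau}^{t\wedge\tau}g'_sds,\qquad t\in[j,j+1],
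\]
is a $\dbQ'$-local supermartingale. Its martingale part has bracket
$\int_j^\cdot(|\hs Z|^2ds+d[N])$ and its non-decreasing part is $K-K_j$. Also
$|S|\le Ce^{-\eta'j}\Xi$. Put
$I_j:=\big(\int_j^{j+1}(|\hs Z|^2ds+d[N])\big)^{1/2}+K_{j+1}-K_j$. The density
$d\dbQ/d\dbQ'$ on $\cF_{j+1}^+$ is the stochastic exponential of a $\dbQ'$-martingale
with bracket at most $4L^2$. H\"older's inequality and Lemma \ref{lem:aux}\,(ii)
therefore give
\[
 \|I_j\|_{\dbL^p(\dbQ)}\le C\|I_j\|_{\dbL^{p'}(\dbQ')}\le Ce^{-\eta'j}\|\Xi\|_{p',\dbP}.
\]
The variable to be estimated is at most $C\sum_je^{\eta j}I_j$, and we sum over $j$.
\end{proof}

\subsection{Construction of the solution}

Choose integers $0<n_1<n_2<\cdots$ such that the events
$B_k:=\{\tau\vee\Lambda>n_k\}$ satisfy $\dbQ[B_k]\le2^{-k}$ for all
$\dbQ\in\bigcup_{\dbP'\in\cP_0}\cQ_L(\dbP')$. This is possible by Assumption
\ref{ass:int}. We introduce truncated data, which do not depend on $\dbP$:
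\[
 \xi^k:=\xi\Ind_{B_k^c},\qquad\chi^k_s:=\Ind_{\{s\vee H_s\le n_k\}},\qquad
 g^k_s(y,z):=\big(f_s(y,z)-(1-\chi^k_s)f^0_s\big)\Ind_{\{s\le\tau\}}.
\]
The variables $\xi^k$ and $\int_0^\infty|g^k_s(0,0)|^2ds$ are bounded. Hence the equation
\begin{equation}\label{eq:trunc}
 \cY^k_t=\xi^k+\int_t^{n_k}\big(g^k_s(\cY^k_s,\cZ^k_s)ds-\cZ^k_s\cdot dX_s-dN^k_s\big),
 \quad t\le n_k,\qquad[N^k,X]=0,
\end{equation}
has a square integrable solution, by the classical fixed point argument of
\cite{PP90,EH97}. (Freeze $(y,z)$ in $g^k$, take conditional expectations, and apply the
Kunita--Watanabe decomposition. By It\^o's formula this map is a contraction for the
norm $(\dbE\int_0^{n_k}e^{\kappa s}(|y|^2+|\hs z|^2)ds)^{1/2}$ when $\kappa>1+2L^2$.)
We keep $\cY^k$ constant after $n_k$, and note that it vanishes there on $\{\tau>n_k\}$.
Then $\cY^k$ equals $\xi^k$ from time $\tau$ on, and its defect is
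$-\int_0^{\cdot\wedge\tau}(1-\chi^k_s)f^0_sds$. This remains true for $k=0$ if we set
$B_0:=\Om$ and $\chi^0=\xi^0=\cY^0:=0$.

\begin{proposition}\label{prop:bsde}
The sequence $\cY^k$ converges a.s., locally uniformly in time, to an $f$-martingale
$\cY^\dbP$ with $\cY^\dbP_\tau=\xi$. For all $p\in(1,q)$ and $\eta\in[-\mu,\rho)$, the
process $\cY^\dbP$ and its integrand $\cZ^\dbP$ satisfy
\[
 \big\|(\cY^\dbP)^*_\eta\big\|_{p,\dbP}+
 \Big\|\Big(\int_0^\tau|e^{\eta s}\hs_s\cZ^\dbP_s|^2ds\Big)^{1/2}\Big\|_{p,\dbP}\le C\Theta.
\]
\end{proposition}

\begin{proof}
Let $\delta:=\cY^{k+1}-\cY^k$. The data at levels $k$ and $k+1$ coincide outside $B_k$.
So Lemma \ref{lem:lin} with $t\ge n_{k+1}$, together with \eqref{eq:disc} and
\eqref{eq:Lambda}, gives
\[
 e^{\eta(s\wedge\tau)}|\delta_s|\le C\,\dbE^{\dbQ^\theta}_s\big[\Lambda\Ind_{B_k}\big],
 \qquad s\ge0,
\]
where $\theta$ is the coefficient in \eqref{eq:lin}. Let $p<p'<q$,
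$\dbQ\in\cQ_L(\dbP)$, and let $\gamma$ be a stopping time with finitely many values. Let
$\dbQ'$ follow $\dbQ$ up to $\gamma$ and $\dbQ^\theta$ afterwards. By the inequalities
of Jensen and H\"older,
\[
 \|e^{\eta(\gamma\wedge\tau)}\delta_\gamma\|_{\dbL^{p'}(\dbQ)}
 \le C\|\Lambda\Ind_{B_k}\|_{\dbL^{p'}(\dbQ')}\le C\Theta\,2^{-k(1/p'-1/q)}.
\]
By Lemma \ref{lem:aux}\,(i), $\|\delta^*_\eta\|_{p,\dbP}$ obeys the same geometric
bound. This holds for all admissible $(p,\eta)$. Proposition \ref{prop:apriori},
applied to $\delta$ with $\varphi=(\chi^{k+1}-\chi^k)|f^0|$, then gives geometric bounds
for $\cZ^{k+1}-\cZ^k$ and $N^{k+1}-N^k$. We sum over $k\ge0$ and pass to the limit in
\eqref{eq:dec}. The defects tend to zero and $\xi^k\to\xi$, a.s.
\end{proof}

If $\dbP'\in\cP_\dbP(t)$, then $\cY^{\dbP'}$ is also an $f$-martingale under $\dbP$ on
$[0,t)$, because this property only involves the restriction of the measure to $\cF_t$.

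\section{Second order backward SDE: representation and uniqueness}\label{sect:uniq}

Let $(Y,Z)\in\cD^p_{\eta,\tau}\times\cH^p_{\eta,\tau}$ be a supersolution, with
$p\in(1,q)$ and $\eta\in[-\mu,\rho)$. Under each $\dbP\in\cP_0$, the process $Y$ is an
$f$-supermartingale and $U^\dbP=N^\dbP-K^\dbP$. Apply Proposition \ref{prop:apriori}
with $\varphi=|f^0|$. For $1<\bar p<p$ and each $t$, it shows that $K^\dbP_t$ and
$[N^\dbP]_t^{1/2}$ are bounded in $\dbL^{\bar p}(\dbP)$, uniformly in $\dbP$. In
particular $N^\dbP$ is a martingale.

\begin{proposition}\label{prop:rep}
We have $Y\ge\cY^\dbP$, $\dbP$-a.s., for all $\dbP\in\cP_0$. Moreover, $(Y,Z)$ is a
solution if and only if
\begin{equation}\label{eq:rep}
 \inf_{\dbP'\in\cP^+_\dbP(s\wedge\tau)}\dbE^{\dbP'}\big[Y_s-\cY^{\dbP'}_s\big]=0
 \quad\mbox{for all }\dbP\in\cP_0,\ s\ge0.
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} Put $\delta^\dbP:=Y-\cY^\dbP$. By Lemma \ref{lem:lin},
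\begin{equation}\label{eq:gap}
 \delta^\dbP_s=\dbE^\dbP_s\Big[\Gamma_{s,t}\delta^\dbP_t+\int_s^t\Gamma_{s,r}dK^\dbP_r\Big],
 \qquad s\le t.
\end{equation}
Since $\delta^\dbP_t=0$ on $\{\tau\le t\}$, \eqref{eq:disc} and H\"older's inequality give
\begin{equation}\label{eq:tail}
 \dbE^\dbP\big[\Gamma_{s,t}|\delta^\dbP_t|\big]
 \le e^{-\eta s}\big\|(\delta^\dbP)^*_\eta\Ind_{\{\tau>t\}}\big\|_{1,\dbP}
 \le C_s\,\pi(t)^{1-1/p}.
\end{equation}
Letting $t\to\infty$ in \eqref{eq:gap}, we get $\delta^\dbP\ge0$.

\step{2} We show that \eqref{eq:min} is equivalent to
\begin{equation}\label{eq:minK}
 \inf_{\dbP'\in\cP^+_\dbP(s\wedge\tau)}\dbE^{\dbP'}\big[K^{\dbP'}_t-K^{\dbP'}_s\big]=0.
\end{equation}
For $\dbP'\in\cP^+_\dbP(s\wedge\tau)$ we have $U^{\dbP'}_s=U^\dbP_s$. So \eqref{eq:min}
says that the variables
\[
 \kappa^{\dbP'}:=\dbE^{\dbP'}\big[U^{\dbP'}_s-U^{\dbP'}_t\big|\cF^+_{s\wedge\tau}\big]
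 =\dbE^{\dbP'}\big[K^{\dbP'}_t-K^{\dbP'}_s\big|\cF^+_{s\wedge\tau}\big]\ge0
\]
have essential infimum zero. This family is directed downward. Indeed, paste $\dbP_1$
and $\dbP_2$ on $A:=\{\kappa^{\dbP_1}\le\kappa^{\dbP_2}\}$ by Lemma \ref{lem:P0}\,(ii).
The version of $U$ under $\frac12(\dbP_1+\dbP_2)$ serves for the pasted law as well, so
the latter yields $\kappa^{\dbP_1}\wedge\kappa^{\dbP_2}$. Hence the essential infimum
vanishes exactly when \eqref{eq:minK} holds.

\step{3} Write $\Delta:=K^{\dbP'}_t-K^{\dbP'}_s$, which is bounded in
$\dbL^{\bar p}(\dbP')$ uniformly in $\dbP'$. By \eqref{eq:gap}, \eqref{eq:tail},
\eqref{eq:Gamma} and Lemma \ref{lem:aux}\,(iii),
\[
 \dbE^{\dbP'}[\delta^{\dbP'}_s]\le C_s\,\pi(t)^{1-1/p}+C_t\,\dbE^{\dbP'}[\Delta]^{1/2}.
\]
Take the infimum over $\dbP'$ and then let $t\to\infty$. This shows that
\eqref{eq:minK} for all $t\ge s$ implies \eqref{eq:rep}. Conversely, let
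$G:=\inf_{s\le r\le t}\Gamma_{s,r}\le1$. As $\delta^{\dbP'}\ge0$, \eqref{eq:gap} gives
$\dbE^{\dbP'}[G\Delta]\le\dbE^{\dbP'}[\delta^{\dbP'}_s]$. Lemma \ref{lem:aux}\,(iii),
applied to $G^{-1}$ and $G\Delta$, then gives
$\dbE^{\dbP'}[\Delta]\le C_t\,\dbE^{\dbP'}[\delta^{\dbP'}_s]^{1/2}$. So \eqref{eq:rep}
implies \eqref{eq:minK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}: uniqueness]
Let $(Y,Z)$ and $(Y',Z')$ be solutions. For $\dbP'\in\cP^+_\dbP(s\wedge\tau)$,
\[
 \dbE^\dbP[(Y_s-Y'_s)^+]=\dbE^{\dbP'}[(Y_s-Y'_s)^+]\le\dbE^{\dbP'}[Y_s-\cY^{\dbP'}_s].
\]
By \eqref{eq:rep} we get $Y\le Y'$, and so $Y=Y'$ by symmetry. Then $\hs Z=\hs Z'$,
since $[Y,X]=\int\ha_sZ_sds$.
\end{proof}

\section{Second order backward SDE: existence}\label{sect:exist}

\subsection{Measurability}

\begin{proposition}\label{prop:meas}
For each $t\in\dbT$ there is a Borel map $\Psi_t:\cM_1\to[-\infty,\infty]$ such that
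\[
 \cY^\dbP_{t-}(\om)=\Psi_t(\dbP^t_\om)\quad\mbox{for $\dbP$-a.e.\ $\om$, for all }\dbP\in\cP_0.
\]
\end{proposition}

\begin{proof}
It is enough to find such a map $\Psi^k_t$ for $\cY^k$ whenever $n:=n_k>t$, and then to
take $\Psi_t:=\limsup_k\Psi^k_t$. Fix such a $k$ and $\dbP\in\cP_0$.

\step{1} For $u=(y,z)$ and $w=(a,b)$ with values in $\dbR\times\dbR^d$, write
$(u,w)_s:=y_sa_s+z_s\cdot\ha_sb_s$. Let $\dbH$ be the Hilbert space of progressive $u$
with $\dbE\int_t^n(u,u)_sds<\infty$, and put
$|u|_t^2:=\dbE[\int_t^n(u,u)_sds\,|\cF_t]$. Let $\cS$ be the countable set of rational
linear combinations of the processes
\[
 e\,\Ind_A\Ind_{(r,r']}\Ind_{[0,T_j]},
\]
where $e$ is a basis vector of $\dbR^{1+d}$, $t\le r<r'\le n$ are rational, and $A$
belongs to a fixed countable algebra generating $\cF_r$. Then $\cS\subset\dbH$, because
$X^{T_j}$ is bounded. The sets $(r,r']\times A$ generate the predictable $\sigma$-field,
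so only $0$ is orthogonal to $\cS$. Thus $\cS$ is dense. Passing to a subsequence, each
$u\in\dbH$ has approximations $u_i\in\cS$ with $|u_i-u|_t\to0$ a.s.

For $u,w\in\dbH$, define
\[
 G^w_s:=1+\int_t^s(a_rdr+b_r\cdot dX_r),\qquad
 \Phi(u,w):=G^w_n\xi^k+\int_t^n\big(G^w_sg^k_s(u_s)-(u,w)_s\big)ds.
\]
If $u,w\in\cS$, the stochastic integral is a finite sum. Then $\Phi(u,w)$ is a Borel
function on $\Om$ which does not depend on $\dbP$. (We set it to $0$ where a time
integral fails to converge absolutely.)

\step{2} Let $\bar u:=(\cY^k,\cZ^k)$. It\^o's formula for $G^w\cY^k$, together with
$\dbE[\cY^k_t|\cF_t]=\cY^k_{t-}$, gives
\begin{align*}
 E(u,w)&:=\dbE[\Phi(u,w)|\cF_t]-\cY^k_{t-}\\
 &\phantom{:}=\dbE\Big[\int_t^n\Big(G^w_s\big(g^k_s(u_s)-g^k_s(\bar u_s)\big)
 -(u-\bar u,w)_s\Big)ds\,\Big|\,\cF_t\Big].
\end{align*}
By the Lipschitz condition and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:E}
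 |E(u,w)|\le C_n(1+|w|_t)\,|u-\bar u|_t,\qquad
 |E(u,w)-E(u,w')|\le C_n|w-w'|_t\,|u-\bar u|_t.
\end{equation}
Given $u$, let $(\alpha,\theta)$ and $\Gamma$ come from \eqref{eq:lin} for the pairs
$u$ and $\bar u$. Put $w^u_s:=\Gamma_{t,s}(\alpha_s,\theta_s)$. Then
$G^{w^u}=\Gamma_{t,\cdot}$, and therefore $E(u,w^u)=0$. By \eqref{eq:Gamma},
$|w^u|_t^2<c_n$ for a constant $c_n$ depending only on $n$ and $L$. It follows that
\begin{equation}\label{eq:supinf}
 \cY^k_{t-}=\sup_{u\in\cS}\ \inf\big\{\dbE[\Phi(u,w)|\cF_t]:\ w\in\cS,\ |w|_t^2<c_n\big\},
 \quad\dbP\mbox{-a.s.}
\end{equation}
To get ``$\ge$'', approximate $w^u$ in $\cS$ for each $u$ and use the second bound in
\eqref{eq:E}. To get ``$\le$'', approximate $\bar u$ in $\cS$ and use the first bound.

\step{3} Formula \eqref{eq:supinf} involves countably many conditional expectations of
fixed Borel functions, and each of them is a.s.\ the integral against $\dbP^t_\om$. So
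the Borel map
\[
 \Psi^k_t(R):=\sup_{u\in\cS}\ \inf\Big\{\dbE^R[\Phi(u,w)]:\ w\in\cS,\
 \dbE^R\int_t^n(w,w)_sds<c_n\Big\},
\]
with the convention $\infty-\infty=-\infty$, has the required property.
\end{proof}

\subsection{The value function}

For $t\in\dbT$, define
\[
 V_t(\om):=\sup\{\Psi_t(R):\ (\om,R)\in\cR_t\}.
\]
As $\cR_t$ and $\Psi_t$ are Borel, the selection theorem
\cite[Propositions 7.47 and 7.50]{BS78} applies. It states that $V_t$ is universally
measurable, and that for each $\eps>0$ there is a universally measurable map $\nu^t$ on
the projection of $\cR_t$ such that $(\om,\nu^t_\om)\in\cR_t$ and
\[
 \Psi_t(\nu^t)\ge V_t-\eps\ \mbox{ on }\{V_t<\infty\},\qquad
 \Psi_t(\nu^t)\ge1/\eps\ \mbox{ on }\{V_t=\infty\}.
\]
The sections of $\cR_t$ depend only on $\om_{\cdot\wedge t}$. Hence $V_t$ is measurable
for the universal completion of $\cF_t$, and so is $\nu^t$ once we replace $\nu^t_\om$
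by $\nu^t_{\om_{\cdot\wedge t}}$.

\begin{lemma}\label{lem:V}
Let $\dbP\in\cP_0$ and $t\in\dbT$.
\begin{enumerate}[\rm(i)]
\item $V_t\ge\cY^{\dbP'}_{t-}$, $\dbP$-a.s., for all $\dbP'\in\cP_\dbP(t)$.
\item For each $\eps>0$ there is $\dbP'\in\cP_\dbP(t)$ such that
$V_t\le\cY^{\dbP'}_{t-}+\eps$, $\dbP$-a.s.
\item $\big\|\sup_{r\in\dbT}e^{\eta(r\wedge\tau)}|V_r|\big\|_{p,\dbP}\le C\Theta$ for all
$p\in(1,q)$ and $\eta\in[-\mu,\rho)$.
\end{enumerate}
In particular $V_t=\xi$, $\dbP$-a.s.\ on $\{\tau<t\}$.
\end{lemma}

\begin{proof}
Claim (i) follows from Proposition \ref{prop:meas} and Lemma \ref{lem:P0}\,(iii),
applied to $\dbP'$.

Let $\gamma$ be an $\dbF$-stopping time with finitely many values in $\dbT$. Modify each
$\nu^r$ on a $\dbP$-null set so that it is $\cF_r$-measurable, and put $\nu:=\nu^r$ on
$\{\gamma=r\}$. Lemma \ref{lem:P0}\,(iv) provides $\dbP'\in\cP_\dbP(\gamma)$ whose
conditional law given $\cF_r$ is $\nu^r$ on $\{\gamma=r\}$. By Proposition
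\ref{prop:meas} for $\dbP'$, and by (i),
\begin{equation}\label{eq:sel}
 \cY^{\dbP'}_{\gamma-}=\Psi_\gamma(\nu)\ge(V_\gamma-\eps)\wedge\eps^{-1}
 \quad\mbox{and}\quad V_\gamma\ge\cY^\dbP_{\gamma-},\qquad\dbP\mbox{-a.s.}
\end{equation}
Each $\dbQ\in\cQ_L(\dbP)$ agrees on $\cF_\gamma$ with an element of $\cQ_L(\dbP')$,
obtained by stopping its coefficient at $\gamma$. So we may apply Proposition
\ref{prop:bsde} under $\dbP$ and $\dbP'$, and let $\eps\downarrow0$ by monotone
convergence. This gives
$\|e^{\eta(\gamma\wedge\tau)}V_\gamma\|_{\dbL^{p'}(\dbQ)}\le C\Theta$ for $p'\in(p,q)$,
and (iii) follows from Lemma \ref{lem:aux}\,(i). In particular $V_t$ is a.s.\ finite,
so that the equality in \eqref{eq:sel} with $\gamma=t$ proves (ii).
\end{proof}

\subsection{A c\`adl\`ag version of the value function}

\begin{proposition}\label{prop:sqrt}
Outside a set which is null for all $\dbP\in\cP_0$, the limits
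$Y_t:=\lim_{\dbT\ni r\downarrow\downarrow t}V_r$ exist for all $t\ge0$ and form a
c\`adl\`ag path. For $p\in(1,q)$ and $\eta\in[-\mu,\rho)$, we have
$Y\in\cD^p_{\eta,\tau}$ with norm at most $C\Theta$. Under each $\dbP\in\cP_0$:
\begin{enumerate}[\rm(i)]
\item $Y\ge\cY^\dbP$, and $Y_t=\xi$ for $t\ge\tau$;
\item $Y$ is a special semimartingale, and the total variation of its defect on any
bounded interval belongs to $\dbL^p(\dbP)$;
\item $\inf_{\dbP'\in\cP^+_\dbP(t)}\dbE^\dbP[Y_t-\cY^{\dbP'}_t]=0$ for all $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1.} Fix $\dbP\in\cP_0$, and put $\Delta_r:=V_r-\cY^\dbP_{r-}\ge0$. We claim that
$(e^{-cr}\sqrt{\Delta_r})_{r\in\dbT}$ is an $\dbF^\dbP$-supermartingale. Let $s<t$ be in
$\dbT$, take $\dbP'$ from Lemma \ref{lem:V}\,(ii), and put
$\delta:=\cY^{\dbP'}-\cY^\dbP$. Both processes are $f$-martingales under $\dbP$ on
$[0,t)$. Taking left limits in Lemma \ref{lem:lin}, we obtain
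$\delta_{s-}=\dbE[\Gamma_{s,t}\delta_{t-}|\cF_s]$. By Lemma \ref{lem:V},
$\Delta_t\le\delta_{t-}+\eps$ and $\delta_{s-}\le\Delta_s$. Hence, by the
Cauchy--Schwarz inequality and \eqref{eq:Gamma},
\[
 \dbE\big[\sqrt{\Delta_t}\,\big|\cF_s\big]^2
 \le\dbE\big[\Gamma_{s,t}^{-1}\big|\cF_s\big]\,\dbE\big[\Gamma_{s,t}\Delta_t\big|\cF_s\big]
 \le e^{2c(t-s)}(\Delta_s+C_t\,\eps).
\]
The claim follows as $\eps\downarrow0$.

\step{2} By Doob's regularization theorem, the right limits of this supermartingale
exist $\dbP$-a.s.\ and form a c\`adl\`ag $\dbF^{+,\dbP}$-supermartingale $S\ge0$.
Therefore $Y$ exists and is c\`adl\`ag, $\dbP$-a.s., and
\[
 Y_t=\cY^\dbP_t+e^{2ct}S_t^2.
\]
We set $Y:=0$ on the exceptional set, which is defined without reference to $\dbP$.
Then $Y$ is $\dbF^{+,\cP_0}$-adapted. Lemma \ref{lem:V} gives the bound on its norm and
completes the proof of (i).

On a bounded interval, $\sup S\in\dbL^{2p}$. Let $S=S_0+M-B$ be the Doob--Meyer
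decomposition. By Lemma \ref{lem:aux}\,(ii), $[M]^{1/2}$ and $B$ belong to $\dbL^{2p}$.
Now
\[
 S^2=S_0^2+2S_-\sint M-2S_-\sint B+[S],\qquad[S]\le2[M]+2B^2\in\dbL^p,
\]
and the compensator of $[S]$ is also in $\dbL^p$ by the Garsia--Neveu lemma. So $S^2$ is
special. The square root of the bracket of its martingale part, and the total variation
of its predictable part, both belong to $\dbL^p$. The same is true of $\cY^\dbP$, and
hence of $Y$. In the decomposition \eqref{eq:dec} of $Y$, this shows that
$(\int|\hs Z|^2ds)^{1/2}\in\dbL^p$. Consequently $\int|f(Y,Z)|ds\in\dbL^p$, and (ii)
follows.

\step{3} For $r\in\dbT\cap(t,t+1)$, take $\dbP'\in\cP_\dbP(r)\subset\cP_\dbP^+(t)$ from
Lemma \ref{lem:V}\,(ii) with $\eps=r-t$. By (i) under $\dbP'$ we have
$Y_t\ge\cY^{\dbP'}_t$. Moreover,
\[
 \dbE^\dbP[Y_t-\cY^{\dbP'}_t]\le\dbE^\dbP|Y_t-V_r|+(r-t)
 +\dbE^{\dbP'}\int_{t\wedge\tau}^{r\wedge\tau}\big|f_s(\cY^{\dbP'}_s,\cZ^{\dbP'}_s)\big|ds.
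\]
As $r\downarrow t$, the first term vanishes by dominated convergence. The last one is at
most $C_t\Theta\sqrt{r-t}$, by the Cauchy--Schwarz inequality and Proposition
\ref{prop:bsde}. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: existence}

\begin{proof}
{\bf 1.} Fix $\dbP\in\cP_0$, and let $(Z^\dbP,N,K)$ be the decomposition \eqref{eq:dec}
of $Y$. We show that $K$ is non-decreasing. Let $|K|$ be its total variation, and fix
$p\in(1,2\wedge q)$, $s<t\le T$ and $A\in\cF^{+,\dbP}_s$. By Proposition
\ref{prop:sqrt}, there are $\dbP_i\in\cP^+_\dbP(t)$ such that
$\delta^i:=Y-\cY^{\dbP_i}$ is nonnegative on $[0,t]$ and $\dbE[\delta^i_t]\to0$. The
$\cY^{\dbP_i}$ are $f$-martingales under $\dbP$ on $[0,t]$, so Lemma \ref{lem:lin} and
\eqref{eq:Gamma} give
\begin{align*}
 0\le\dbE[\Ind_A\delta^i_s]
 &=\dbE\Big[\Ind_A\Big(\Gamma^i_{s,t}\delta^i_t+\int_s^t\Gamma^i_{s,r}dK_r\Big)\Big]\\
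 &\le\dbE[\Gamma^i_{s,t}\delta^i_t]+\dbE[\Ind_A(K_t-K_s)]
 +C_T\sqrt{t-s}\,\big\||K|_t-|K|_s\big\|_{\dbL^p}.
\end{align*}
The $\delta^i_t$ are bounded in $\dbL^p$, so the first term tends to $0$ by Lemma
\ref{lem:aux}\,(iii). Apply the resulting inequality, with the same $A$, to each of $m$
equal subintervals $[t_l,t_{l+1}]$ of $[s,t]$, and add. By H\"older's inequality and
$\sum_l(|K|_{t_{l+1}}-|K|_{t_l})^p\le|K|_t^p$,
\[
 \dbE[\Ind_A(K_t-K_s)]\ge-C_T\,m^{-1/2}\sum_l\big\||K|_{t_{l+1}}-|K|_{t_l}\big\|_{\dbL^p}
 \ge-C_T\,m^{1/2-1/p}\,\big\||K|_t\big\|_{\dbL^p}.
\]
The right-hand side tends to $0$ as $m\to\infty$, because $p<2$. So $K$ is a
submartingale. Being predictable and of finite variation, it is non-decreasing, by the
uniqueness of the canonical decomposition.

\step{2} With Karandikar's map $I$, put $\Sigma:=YX-I(Y,X)-I(X,Y)$, componentwise. Under
each $\dbP\in\cP_0$ we have $\Sigma=[Y,X]=\int\ha_sZ^\dbP_sds$. After modification on a
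set null for all $\dbP\in\cP_0$, the process $\Sigma$ is continuous and
$\dbF^{+,\cP_0}$-adapted, hence $\dbF^{\cP_0}$-predictable. Therefore
\[
 Z_t:=\ha_t^{-1}\limsup_{m\to\infty}m\big(\Sigma_t-\Sigma_{(t-1/m)^+}\big),
\]
with $Z_t:=0$ where the componentwise upper limit is infinite, is
$\dbF^{\cP_0}$-progressive. It satisfies $\hs Z=\hs Z^\dbP$, $dt\otimes\dbP$-a.e., for
all $\dbP\in\cP_0$.

\step{3} By Step 1, Proposition \ref{prop:apriori} applies to $Y$ with $\varphi=|f^0|$,
for $p<p'<q$ and $-\mu\le\eta<\eta'<\rho$. Together with Proposition \ref{prop:sqrt} and
\eqref{eq:Lambda}, it yields \eqref{eq:est}. Thus $(Y,Z)$ is a supersolution, with
$U^\dbP=N-K$. As $\cP^+_\dbP(s)\subset\cP^+_\dbP(s\wedge\tau)$, Proposition
\ref{prop:sqrt}\,(iii) implies \eqref{eq:rep}. By Proposition \ref{prop:rep}, $(Y,Z)$
is a solution.

\step{4} It remains to see that $U^\dbP$ is non-increasing, for which we follow
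\cite{PTZ18}. Let $\dbP'\sim\dbP$ be a local martingale law. Then $\dbP'\in\cP_0$ by
Lemma \ref{lem:P0}\,(i), so $U^\dbP=U^{\dbP'}$ is a $\dbP'$-local supermartingale. By
the optional decomposition theorem \cite{FK98}, a c\`adl\`ag process null at $0$ which
is a local supermartingale under all equivalent local martingale measures of $X$ has the
form $\psi\sint X-B$, with $B$ adapted and non-decreasing. Here
$0=[U^\dbP,X]=\int\ha_s\psi_sds$. Hence $\psi\sint X=0$ and $U^\dbP=-B$.
\end{proof}

\end{document}
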